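\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Doubly slice knots and the Fox--Milnor condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each $\ell>1$, Orson and Powell used $L^{(2)}$-signatures and homology surgery to find infinitely many $(4\ell-3)$-knots whose failure to be doubly slice is detected neither by abelian invariants nor by Ruberman's Casson--Gordon invariants. We give a short, elementary proof of their theorem. The knots are satellites, and the obstruction is the Fox--Milnor condition for an infinite cyclic cover of a branched cover.
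\end{abstract}

\maketitle

\section{Introduction}

We work with topological manifolds and locally flat embeddings, except where smoothness is mentioned. By an \emph{$n$-knot} we mean an oriented $n$-sphere embedded in $S^{n+2}$. It is \emph{doubly slice} if it is the transverse intersection of the equator of $S^{n+3}$ with an unknotted $(n+1)$-sphere.

The first obstructions to double sliceness, due to Sumners~\cite{Sum71}, come from the infinite cyclic cover of the knot exterior. Ruberman~\cite{Rub83,Rub88} used Casson--Gordon invariants to show that these do not suffice in any dimension. Orson and Powell \cite[Theorem~1.1]{OP} then showed that in dimensions $5,9,13,\dots$ there are knots which escape Ruberman's obstructions as well. We reprove their theorem in the following form, in which one knot $J$ serves for the whole family.

\begin{theorem}\label{thm:family}
Let $\ell>1$. There are a doubly slice $(4\ell-3)$-knot $J$ and $(4\ell-3)$-knots $K_1,K_3,K_5,\dots$, none doubly slice and no two ambiently isotopic, such that the following hold for every odd $k$.
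\begin{enumerate}
\item Some map from the exterior of $K_k$ to the exterior of $J$ restricts to the identity on the boundary, hence preserves meridians, and induces an isomorphism on homology with $\Z[\Z]$ coefficients.
\item Ruberman's Casson--Gordon invariants give no obstruction to $K_k$ being doubly slice.
\end{enumerate}
\end{theorem}

We establish (2) in the same sense as \cite[\S4]{OP}: every cyclic branched cover of $K_k$ of prime power degree has trivial first homology, so it has no nontrivial character on which to evaluate the invariants. Section~\ref{sec:CG}, which is a supplement to the proof, shows that the Casson--Gordon invariants of $K_k$ and $J$ agree for branched covers of every degree.

\subsection*{The method and earlier work}

The proof in \cite{OP} obtains $J$ from Kervaire's realisation of knot groups and Levine's theorem on doubled disc knots. It alters $J$ by Cappell--Shaneson realisation, and detects the change with $L^{(2)}$ $\rho$-invariants, using a theorem of Cha and Orr on amenable groups in Strebel's class. We need none of these results.

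Instead, we build $J$ from one cancelling pair of handles, and replace a neighbourhood of a circle in its exterior by the exterior of a high-dimensional figure eight knot. This gives $K_1$. If $K_1$ were doubly slice, its $105$-fold branched cover would separate a sphere. Every infinite cyclic cover of it would extend over one side, and duality would make the corresponding Alexander polynomial a norm. But for a suitable cover, this polynomial contains the factor $s^2-3s+1$ exactly once. Apart from textbook algebraic and differential topology, the only input is the existence of a knot with a given Seifert matrix.

The ingredients have a history. From \cite{OP} we keep the use of an indecomposable cyclotomic Alexander module, which forces representations to extend over one side. We also keep their way of making the prime power covers useless, which is due to Livingston~\cite{Liv02}. Embedding a branched cover in a sphere is the starting point of Gilmer--Livingston~\cite{GL83} and Ruberman~\cite{Rub83}, and Kawauchi~\cite{Kaw88} obstructed embeddings by means of infinite cyclic covers. Lemma~\ref{lem:FM} is a form of the classical argument of Fox and Milnor~\cite{FM66}. The closest obstruction to ours is that of Livingston and Meier \cite[Theorem~3.2]{LM15}, who applied the twisted polynomials of Kirk and Livingston~\cite{KL99} to doubly slice $1$-knots. They use prime power covers and finite characters, whereas we use a cover with positive first Betti number and a character to $\Z$. Satellites are a standard source of examples for $1$-knots, as in \cite{Fri04,Kim06}, and our handle construction is in the spirit of \cite{Ker65,Sum71}.

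\subsection*{Further questions}

The knots in \cite{OP} happen to have metabelian groups, because the $L^{(2)}$ obstruction developed there requires it. This is not part of the theorem, and we do not arrange it. Our obstruction makes sense in every odd dimension, which suggests the following.

\begin{question}
Is there a similarly elementary obstruction for even-dimensional knots that detects examples missed by Ruberman's invariants?
\end{question}

\section{Conventions and preliminary results}

Fix $\ell>1$, and put $q:=2\ell-1$ and $n:=2q-1=4\ell-3$. Thus $q$ is odd and
\[
3\leq q<q+1\leq n-1.
\]
For an $n$-knot $K$, we denote the exterior by $X_K$, its infinite cyclic cover by $\ol{X}_K$, and the $r$-fold cyclic branched cover by $\Sigma_r(K)$. The deck transformation $t$ makes the homology of these covers into $\Z[t^{\pm1}]$-modules. Coefficients are in $\Z$ unless indicated.

Let $\zeta:=e^{2\pi i/105}$ and let $\Phi=\sum_{j=0}^{48}c_jt^j$ be its minimal polynomial. Recall that if $d>1$ is not a prime power, then the $d$th cyclotomic polynomial takes the value $1$ at $1$. This value is the product of the numbers $1-\xi$ over the primitive $d$th roots of unity $\xi$, so each $1-\xi$ is a unit in $\Z[\xi]$.

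\subsection{Orders and norms}

Let $R$ be the principal ideal domain $\Q[s^{\pm1}]$. A homomorphism $\chi\colon H_1(X)\to\Z$ defines a local system $R_\chi$ on $X$, in which a loop $\gamma$ acts by $s^{\chi(\gamma)}$. For a compact manifold $X$, the modules $H_j(X;R_\chi)$ are finitely generated.

The \emph{order} of a torsion module $\bigoplus_j R/(u_j)$ is the finite product $\prod_j u_j$, up to units. It is multiplicative in short exact sequences, and equals the determinant of any square presentation matrix. We write $\ol{T}$ for the module $T$ with the actions of $s$ and $s^{-1}$ exchanged. A \emph{norm} is a unit multiple of $u(s)u(s^{-1})$, for some nonzero $u\in R$.

The polynomial
\[
\delta(s):=s^2-3s+1
\]
is irreducible in $R$ and is a unit multiple of $\delta(s^{-1})$. Hence \emph{$\delta$ occurs with even exponent in every norm}.

\subsection{Knots with a given Seifert matrix}

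We quote the following from \cite[Chapitre~II]{Ker65}; see also \cite[Theorem~2]{Lev70}.

\begin{theorem}[Kervaire]\label{thm:seifert}
Let $q\geq3$ be odd, and let $A$ be a square integer matrix with $A-A^T$ unimodular. Then $A$ is a Seifert matrix of a simple knot $L$, that is, a smooth submanifold of $S^{2q+1}$ homeomorphic to $S^{2q-1}$ that bounds a $(q-1)$-connected Seifert manifold. The reduced homology of $\ol{X}_L$ is concentrated in degree $q$, where it is presented over $\Z[t^{\pm1}]$ by $tA-A^T$.
\end{theorem}

Let $A_k$ be the block sum of $k$ copies of the Seifert matrix $\left(\begin{smallmatrix}1&1\\0&-1\end{smallmatrix}\right)$ of the figure eight knot, and let $L_k$ be a simple $n$-knot realising $A_k$. Then
\[
\det(sA_k-A_k^T)=\pm\delta(s)^k.
\]

\subsection{A doubly slice knot}

\begin{proposition}\label{prop:J}
There are a smooth doubly slice $n$-knot $J$ and a smooth circle $\eta\subset S^{n+2}\sm J$, having linking number zero with $J$, such that the following hold for all $r\geq1$.
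\begin{enumerate}
\item[(a)] $H_1(\Sigma_r(J))\cong\Z[\zeta]/(\zeta^r-1)$, where $t$ acts as $\zeta$ and the $r$ lifts of $\eta$ represent $1,\zeta,\dots,\zeta^{r-1}$.
\item[(b)] The homology of $\Sigma_r(J)$, with any local coefficients, vanishes in degrees $q$ and $q+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $U\subset S^{n+3}$ be the standard $(n+1)$-sphere, and let $D$ be a hemisphere meeting $U$ in a standard disc. Inside $S^{n+3}$, attach to $D$ a $1$-handle that misses $U$, obtaining $B_1\cong S^1\times D^{n+2}$. The group $\pi_1(\partial B_1\sm U)$ is free on a meridian $t$ and a loop $x$ that runs once over the handle. After multiplying $x$ by a power of $t$, we may assume that $x$ has linking number zero with $U$. Choose disjoint embedded circles $\eta$ and $w$ in $\partial B_1\sm U$ representing, respectively,
\[
x\qquad\text{and}\qquad\prod_{j=0}^{48}t^jx^{c_j}t^{-j}.
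\]

Let $C$ be the closure of $S^{n+3}\sm B_1$. It is the opposite hemisphere with a neighbourhood of an arc removed, so by general position the linking number with $U$ gives an isomorphism $\pi_1(C\sm U)\cong\Z$. Thus $w$ is null-homotopic in $C\sm U$. As $n+3\geq5$, it bounds a neatly embedded disc there. Thicken this disc to a $2$-handle missing $U$ and $\eta$, and let $B$ be the union of $B_1$ and this handle.

In $\partial B_1\cong S^1\times S^{n+1}$ the meridian $t$ is null-homotopic, so $w$ represents the generator $x^{\Phi(1)}=x$. Homotopic circles are isotopic in this dimension, so the two handles cancel and $B$ is a smooth ball. By the disc theorem~\cite{Pal60}, an ambient isotopy carries $B$ to a hemisphere. Hence $J:=U\cap\partial B$ is a doubly slice knot in $\partial B\cong S^{n+2}$, and $\eta$ lies in its complement.

Let $N$ be the $r$-fold cyclic cover of $B$ branched along the disc $U\cap B=U\cap D$, so that $\partial N=\Sigma_r(J)$. The preimage of $D$ is a ball, and $N$ is obtained from it by attaching $r$ $1$-handles and $r$ $2$-handles. By the choice of $w$, the cellular chain complex of $N$ is
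\[
\Z[t]/(t^r-1)\xrightarrow{\ \Phi\ }\Z[t]/(t^r-1)\xrightarrow{\ 0\ }\Z,
\]
and the lifts of $\eta$ represent the $1$-cycles $1,t,\dots,t^{r-1}$. So (a) holds with $N$ in place of $\Sigma_r(J)$. So does (b), since $N$ is homotopy equivalent to a $2$-complex. Dually, $N$ is built on $\partial N$ from handles of index at least $n+1$. The inclusion $\partial N\subset N$ therefore induces isomorphisms on $\pi_1$ and, in degrees at most $n-1$, on homology with any local coefficients.
\end{proof}

\section{A Fox--Milnor obstruction to double sliceness}

\begin{lemma}\label{lem:FM}
Let $V$ be a compact oriented $(2q+2)$-manifold with boundary $Y$ and with $H_{q+1}(V;\Q)=0$, and let $\chi\colon H_1(V)\to\Z$ be a homomorphism. If $H_q(Y;R_\chi)$ is torsion, then its order is a norm.
\end{lemma}

\begin{proof}
In this proof, unmarked coefficients are in $R_\chi$. Consider the exact sequence
\[
H_{q+1}(V)\xrightarrow{\alpha}H_{q+1}(V,Y)\to H_q(Y)\to H_q(V)\xrightarrow{\beta}H_q(V,Y).
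\]
By the universal coefficient theorem, $H_{q+1}(V)\otimes_R R/(s-1)$ injects into $H_{q+1}(V;\Q)=0$. So $H_{q+1}(V)$ has no free summand, and is torsion. By exactness, $H_{q+1}(V,Y)$ and $T:=\ker\beta$ are torsion too.

Poincar\'e--Lefschetz duality identifies $\alpha$ with the map $H^{q+1}(V,Y)\to H^{q+1}(V)$, after exchanging $s$ and $s^{-1}$. Since $H_{q+1}(V,Y)$ and $H_{q+1}(V)$ are torsion, the universal coefficient theorem identifies this map in turn with
\[
\beta^*\colon\Ext^1_R(H_q(V,Y),R)\to\Ext^1_R(H_q(V),R).
\]
Over a principal ideal domain $\Ext^1_R(-,R)$ is right exact, so $\coker\beta^*\cong\Ext^1_R(T,R)\cong T$. Thus $\coker\alpha\cong\ol{T}$, and we have an exact sequence
\[
0\to\ol{T}\to H_q(Y)\to T\to0.
\]
If $T$ has order $u(s)$, then $H_q(Y)$ has order $u(s)u(s^{-1})$.
\end{proof}

\begin{theorem}\label{thm:obstruction}
Let $K$ be a doubly slice $n$-knot and let $Y=\Sigma_r(K)$, for any $r\geq1$. Suppose that $H_1(Y)$ is an indecomposable $\Z[t^{\pm1}]$-module and that $H_{q+1}(Y;\Q)=0$. Then for every $\chi\colon H_1(Y)\to\Z$ such that $H_q(Y;R_\chi)$ is torsion, the order of $H_q(Y;R_\chi)$ is a norm.
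\end{theorem}

\begin{proof}
Let $U\subset S^{n+3}$ be an unknot meeting the equator in $K$. The $r$-fold cyclic cover branched along $U$ is again $S^{n+3}$. The preimages $V_\pm$ of the two hemispheres are compact manifolds, invariant under $t$, with common boundary $Y$. By the Mayer--Vietoris sequence, the inclusions induce isomorphisms of $\Z[t^{\pm1}]$-modules
\[
H_j(Y)\cong H_j(V_+)\oplus H_j(V_-),\qquad 0<j<n+2.
\]
Taking $j=q+1$ gives $H_{q+1}(V_\pm;\Q)=0$. Taking $j=1$, indecomposability shows that $H_1(Y)\to H_1(V)$ is an isomorphism for one of the two sides $V$. So $\chi$ extends over $V$, and Lemma~\ref{lem:FM} applies.
\end{proof}

\section{Satellite knots that are not doubly slice}

Take $J$ and $\eta$ from Proposition~\ref{prop:J}. A smooth circle in $S^{n+2}$ is unknotted, so there is a standard decomposition
\[
S^{n+2}=(S^1\times D^{n+1})\cup_{S^1\times S^n}(D^2\times S^n)
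\]
whose first piece is a tubular neighbourhood $\nu$ of $\eta$ in the interior of $X_J$. Identify the second piece with a tubular neighbourhood of $L_k$, and define $K_k\subset S^{n+2}$ to be the resulting image of $J$. In other words, $X_{K_k}$ is obtained from $X_J$ by replacing $\nu$ with $X_{L_k}$, a meridian of $L_k$ taking the place of $\eta$.

\begin{proof}[Proof of Theorem~\ref{thm:family}]
Fix an odd $k\geq1$, and abbreviate $K=K_k$ and $L=L_k$.

\smallskip
\emph{Property (1).} The identity of $S^1\times S^n$ extends to a map $g\colon X_L\to S^1\times D^{n+1}$. Indeed, the first coordinate extends because $H^1(X_L)\to H^1(S^1\times S^n)$ is onto, and the second because $D^{n+1}$ is contractible. Both spaces are homology circles with first homology generated by $S^1\times\mathrm{pt}$, so $g$ is a homology isomorphism. Extending $g$ by the identity gives a map $f\colon X_K\to X_J$ that is the identity on the boundary. It preserves meridians, so it induces equivariant maps
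\[
\ol{X}_K\to\ol{X}_J\qquad\text{and}\qquad\Sigma_r(K)\to\Sigma_r(J).
\]
As $\eta$ has linking number zero with $J$, the preimage of $\nu$ in each target is a disjoint union of copies of $\nu$. The map is $g$ over each copy, and is the identity elsewhere. By the Mayer--Vietoris sequence and the five lemma, all these maps are homology isomorphisms. This proves (1), and also shows that
\[
H_1(\Sigma_r(K))\cong\Z[\zeta]/(\zeta^r-1)\qquad\text{and}\qquad H_{q+1}(\Sigma_r(K))=0.
\]

\emph{Property (2).} If $r$ is a prime power, then $\zeta^r$ has order $15$, $21$, $35$ or $105$. None of these is a prime power, so $\zeta^r-1$ is a unit and $H_1(\Sigma_r(K))=0$. Every character of $H_1(\Sigma_r(K))$ is therefore trivial, and Ruberman's invariants vanish.

\smallskip
\emph{The Alexander polynomials.} Put $Y:=\Sigma_{105}(K)$, so that $H_1(Y)=\Z[\zeta]$. Let $\chi\colon\Z[\zeta]\to\Z$ be any additive homomorphism, and put $a_j:=\chi(\zeta^j)$ for $0\leq j<105$.

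Both $Y$ and $\Sigma_{105}(J)$ are obtained from a common piece $E$ by gluing along $105$ copies of $S^1\times S^n$. These copies have no homology in degrees $q-1$ and $q$ with any local coefficients, since their cells have dimensions $0$, $1$, $n$ and $n+1$. The Mayer--Vietoris sequence for $\Sigma_{105}(J)$, with Proposition~\ref{prop:J}(b), thus gives $H_q(E;R_\chi)=0$. The sequence for $Y$ then gives
\[
H_q(Y;R_\chi)\cong\bigoplus_{j=0}^{104}H_q(X_L;R_{a_j}),
\]
where $R_a$ denotes the local system in which a meridian of $L$ acts by $s^a$.

The module $H_q(X_L;R_a)$ is presented by $s^aA_k-A_k^T$. For $a\neq0$ this follows from Theorem~\ref{thm:seifert}, because $R$ is free over $\Q[s^{\pm a}]$. For $a=0$ the module is zero and the matrix is invertible. So $H_q(Y;R_\chi)$ is torsion, of order
\[
\Delta_\chi:=\prod_{j=0}^{104}\delta(s^{a_j})^k.
\]
The roots of $\delta$ are $\lambda^{\pm1}$, with $\lambda>1$ real. Hence $\delta$ divides $\delta(s^a)$ only when $a=\pm1$, and then it does so exactly once. Consequently
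\begin{equation}\label{eq:exponent}
\text{the exponent of $\delta$ in $\Delta_\chi$ is}\quad k\cdot\#\{j\mid a_j=\pm1\}.
\end{equation}

\emph{The choice of $\chi$.} For an integer $b$, define $\chi$ on the basis $1,\zeta,\dots,\zeta^{47}$ by $\chi(\zeta^j)=b^j$. Then $a_0=1$. For $0<j<105$ write $\zeta^j=p_j(\zeta)$, where $p_j$ is an integer polynomial of degree less than $48$, so that $a_j=p_j(b)$. Since $105$ is odd, $\zeta^j\neq\pm1$, and so $p_j$ is not constant. For large $b$ we therefore have $|a_j|>1$ whenever $0<j<105$. For such a $\chi$, the exponent of $\delta$ in $\Delta_\chi$ is exactly $k$.

\smallskip
\emph{Conclusion.} As $k$ is odd, this $\Delta_\chi$ is not a norm. The module $H_1(Y)=\Z[\zeta]$ is indecomposable, because two nonzero ideals in a domain have nonzero intersection, and we saw that $H_{q+1}(Y)=0$. By Theorem~\ref{thm:obstruction}, $K$ is not doubly slice.

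Finally, by \eqref{eq:exponent}, $k$ is the least positive exponent with which $\delta$ occurs in the order of $H_q(Y;R_\chi)$, as $\chi$ ranges over $H^1(Y)$. So $\Sigma_{105}(K_k)$ determines $k$, and no two of the knots $K_k$ are ambiently isotopic.
\end{proof}

\section{Casson--Gordon invariants of the remaining covers}\label{sec:CG}

The proof is complete. Since it used a cover whose degree is not a prime power, one might ask whether the Casson--Gordon invariants of such covers also distinguish $K_k$ from $J$. We show that they do not.

For a closed oriented $(4\ell-1)$-manifold $Y$ and a character $\varphi\colon H_1(Y)\to S^1$ with finite image, let $\sigma(Y,\varphi)$ be the Casson--Gordon invariant; see~\cite{Rub83}. We use its standard properties. It is additive under disjoint union, changes sign with the orientation, and is unchanged by complex conjugation of $\varphi$. If $(Y,\varphi)$ bounds $Z$, then it is the difference between the twisted and the ordinary signature of $Z$.

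\begin{proposition}
For every $r\geq1$, the map $\Sigma_r(K_k)\to\Sigma_r(J)$ is an equivariant homology isomorphism. For every character $\varphi$ of $H_1(\Sigma_r(J))$ with finite image, it is also an isomorphism on homology with coefficients in $\C_\varphi$, and
\[
\sigma(\Sigma_r(K_k),\varphi)=\sigma(\Sigma_r(J),\varphi).
\]
\end{proposition}

\begin{proof}
The first statement was proved above. Write $L=L_k$. For $\omega\in S^1\sm\{1\}$ we have $\delta(\omega)\neq0$, so by Theorem~\ref{thm:seifert} both $X_L$ and $S^1\times D^{n+1}$ are acyclic with coefficients in $\C_\omega$. Thus $g$ is a $\C_\omega$-homology isomorphism for all $\omega\in S^1$, and the Mayer--Vietoris sequence gives the claim about $\C_\varphi$.

Let $M:=X_L\cup(S^1\times D^{n+1})$. Form $Z$ by gluing $r$ copies of $M\times[0,1]$ to $\Sigma_r(J)\times[0,1]$, identifying the copies of $S^1\times D^{n+1}\times\{0\}$ with the lifts of $\nu\times\{1\}$. Then $\partial Z$ consists of $\Sigma_r(K_k)$, $-\Sigma_r(J)$ and $r$ copies of $M$, and $\varphi$ extends over $Z$. The gluing regions have no homology in degree $2\ell-1$, so the twisted and untwisted homology of $Z$ in degree $2\ell$ comes from $\partial Z$. Both signatures of $Z$ therefore vanish. It remains to see that $\sigma(M,\psi)=0$ for every character $\psi$ of $H_1(M)\cong\Z$ with finite image.

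The matrix $A_k$ is congruent to $-A_k^T$, by a block sum of copies of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, and $-A_k^T$ is a Seifert matrix for the suitably oriented mirror image of $L$. Simple $n$-knots with congruent Seifert matrices are isotopic \cite[Theorem~3]{Lev70}. So some orientation reversing diffeomorphism of $S^{n+2}$ preserves $L$. By uniqueness of tubular neighbourhoods, and since $H^1(L)=0$, we may take it to be a product map on $D^2\times L$. Coning off its restriction to $L$ gives an orientation reversing homeomorphism of $M$. This takes $\psi$ to $\psi$ or $\ol{\psi}$, so $\sigma(M,\psi)=-\sigma(M,\psi)$.
\end{proof}

\end{document}
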